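\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bH}{\mathbb H}
\newcommand{\bb}{\mathbf b}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\lc}{\lesssim}
\newcommand{\lp}{\lessapprox}

\begin{document}
\title[Spherical maximal operators on Heisenberg groups]{Spherical maximal operators on Heisenberg groups: arbitrary dilation sets and the circular case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
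We determine, up to its boundary, the $L^p\to L^q$ type set of the local spherical maximal operator $M_E$ on $\bH^n$, $n\ge2$, for every dilation set $E\subset[1,2]$. On $\bH^1$ we do the same for all quasi-Assouad regular sets, and for every set in the range $p\le2$.
\end{abstract}
\maketitle

\section{Introduction}

This paper improves the theorem of Roos, Seeger and Srivastava \cite{RSS} on spherical maximal functions with restricted dilation sets. That theorem excludes the first Heisenberg group, and it is sharp only under a regularity assumption on the dilation set. We remove the assumption for $n\ge2$ and prove the analogous theorem for $n=1$.

Let $\bH^n=\R^{2n}\times\R$ with the product $(z,u)(z',u')=(z+z',u+u'+z^\intercal Jz')$, where $J$ is invertible and skew symmetric. With $\mu$ the normalized measure on $S^{2n-1}$ and $\emptyset\ne E\subset[1,2]$, put
\[
f*\mu_t(z,u)=\int f(z-t\vartheta,u-tz^\intercal J\vartheta)\,d\mu(\vartheta),\qquad M_Ef=\sup_{t\in E}|f*\mu_t|.
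\]
The type set $\cT_E$ consists of the pairs $(\frac1p,\frac1q)$ for which $M_E:L^p\to L^q$ is bounded.

These means go back to Nevo and Thangavelu \cite{NeT}. The sharp $L^p$ range for the full maximal function was found in \cite{MS,NaT} for $n\ge2$, and recently by Li, Song, Wang and Wang \cite{LSWW} for $n=1$. For $L^p$-improving bounds with $E=[1,2]$ see \cite{BHRT,RSS0} ($n\ge2$) and \cite{LL} (radial functions on $\bH^1$). The Euclidean problem for general $E$ was studied in \cite{AHRS,RS}.

For $\delta\le\tau\le1$ let $N(\tau,\delta)$ be the maximum, over intervals $I$ of length $\tau$, of the number of $\delta$-intervals needed to cover $E\cap I$. For $0\le\theta<1$ let $\overline\dim_{\mathrm A,\theta}E$ be the infimum of all $a$ such that $N(\tau,\delta)\lc(\tau/\delta)^a$ for $\tau\ge\delta^\theta$. Its value $\beta$ at $\theta=0$ is the Minkowski dimension, and its limit $\gamma$ as $\theta\to1$ is the quasi-Assouad dimension. Put $\theta_*=1-\beta/\gamma$, with $\theta_*=1$ if $\gamma=0$. The set $E$ is \emph{quasi-Assouad regular} if $\overline\dim_{\mathrm A,\theta}E=\gamma$ for $\theta_*<\theta<1$.

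The main theorem of \cite{RSS} says that for $n\ge2$ the closure $\overline{\cT_E}$ contains a quadrilateral determined by $\beta$ and $\gamma$, with equality for quasi-Assouad regular sets. To treat all sets we use the \emph{Legendre--Assouad function} of \cite{BRS,BRRS},
\[
\nu(\alpha)=\limsup_{\delta\to0}\frac{\log\sup_{\delta\le\tau\le1}\tau^{-\alpha}N(\tau,\delta)}{\log(1/\delta)}.
\]

\begin{thm}\label{thm:high}
Let $n\ge2$ and let $E\subset[1,2]$ be arbitrary. Then $\overline{\cT_E}$ consists of the origin and the pairs $(\frac1p,\frac1q)$ with $1\le p\le q<\infty$ and
\begin{gather}
\tfrac{2n+1}p\le2n-1+\tfrac{2-\beta}q,\label{eq:c1}\\
\tfrac{n+2}p+\tfrac1q\,\nu\big(n(\tfrac q{p'}-1)\big)\le n+\tfrac{n+1}q.\label{eq:c2}
\end{gather}
\end{thm}

For $n=1$ there are further obstructions. Let $\mathcal P(\beta,\gamma)$ be the convex hull of
\[
P_1=(0,0),\qquad P_2=(\tfrac1{1+\beta},\tfrac1{1+\beta}),\qquad P_3=(\tfrac{4-\beta}6,\tfrac12)
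\]
and the two points
\[
\begin{aligned}
P_4&=\big(\tfrac{4+\gamma}{6+6\gamma},\tfrac1{2+2\gamma}\big),&P_5&=(\tfrac12,\tfrac13)&&\text{if }\gamma\le\tfrac12,\\
P_4&=\big(\tfrac12,\tfrac{1+\theta_*}{2(2+\theta_*-\beta)}\big),&P_5&=(\tfrac{7-2\gamma}{12},\tfrac13)&&\text{if }\gamma>\tfrac12.
\end{aligned}
\]

\begin{thm}\label{thm:circ}
Let $n=1$ and $E\subset[1,2]$.

(i) $M_E:L^p(\bH^1)\to L^q(\bH^1)$ is bounded for $(\frac1p,\frac1q)$ in the interior of $\mathcal P(\beta,\gamma)$.

(ii) If $E$ is quasi-Assouad regular, then $\overline{\cT_E}=\mathcal P(\beta,\gamma)$.
\end{thm}

For the middle third Cantor set, for example, this region is a pentagon. Much of the type set can be found without regularity.

\begin{thm}\label{thm:circgen}
Let $n=1$ and let $E\subset[1,2]$ be arbitrary.

(i) A pair $(\frac1p,\frac1q)$ with $p\le2$ lies in $\overline{\cT_E}$ if and only if $p\le q<\infty$ and
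\begin{equation}\label{eq:c3}
\tfrac3p+\tfrac1q\,\nu(\tfrac q2-1)\le1+\tfrac2q.
\end{equation}

(ii) If $\overline\dim_{\mathrm A,1/3}E\le\frac12$, then $\overline{\cT_E}$ is the convex hull of these pairs and the origin. This applies whenever $\beta\le\frac13$ or $\gamma\le\frac12$.
\end{thm}

In particular $M_E$ maps $L^2(\bH^1)$ to $L^q(\bH^1)$ for $2\le q<3$ if $\gamma\le1/2$. A remark in \cite[\S4]{RSS} gives the range $\gamma<2/5$, $q<14/5$.

\subsection*{Further remarks}
We do not study endpoint estimates. We also leave open the exact shape of $\overline{\cT_E}$ for $n=1$, $p>2$, when $E$ is covered by neither Theorem \ref{thm:circ} (ii) nor Theorem \ref{thm:circgen} (ii).

For $p\le2$ we combine the decomposition of M\"uller and Seeger \cite{MS} with a $TT^*$ argument like those in \cite{AHRS,RSS,BRRS}. The hardest estimate is the one at $P_5$ for $\gamma>1/2$. It uses the method of Bourgain and Guth \cite{BG}. The reduction along two families of planes, and the use of three successive changes of a marked circle, appear in \cite{LSWW}, where they yield a small power gain. To reach sharp exponents we add an exact rescaling, which comes from complex hyperbolic geometry, and a counting argument without power loss.

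\subsection*{Summary of the paper}
\begin{itemize}
\item[--] \S\ref{sec:prel} and \S\ref{sec:basic} give the decomposition and the $L^2$ and kernel bounds.
\item[--] \S\ref{sec:small} proves the positive results for $n\ge2$, and for $n=1$, $p\le2$.
\item[--] \S\ref{sec:P5} reduces the estimate at $P_5$ to a counting bound, proved in \S\ref{sec:count}.
\item[--] \S\ref{sec:nec} contains the counterexamples.
\end{itemize}

\subsection*{Notation}
Throughout, $\la$ is a large frequency. We write $X\lp Y$ if $X\le C_\eps\la^\eps Y$ for every $\eps>0$. A term is \emph{negligible} if it is $O(\la^{-N})$ for every $N$. Such terms are usually omitted.

\section{Preliminaries}\label{sec:prel}

\subsection{Covering numbers}
The definitions give
\begin{equation}\label{eq:N}
N(\tau,\delta)\lc_\eps\delta^{-\eps}\min\{\delta^{-\beta},(\tau/\delta)^\gamma\}.
\end{equation}
The function $\nu$ is convex, equals $\beta$ on $(-\infty,0]$, and satisfies
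\begin{equation}\label{eq:nu}
\max\{\alpha,\beta\}\le\nu(\alpha)\le\max\{\alpha,\beta+\theta_*\alpha\},\qquad\alpha\ge0.
\end{equation}
If $E$ is quasi-Assouad regular and $\theta_*\le\theta\le1$, then
\begin{equation}\label{eq:reg}
N(\delta^\theta,\delta)\ge\delta^{-\gamma(1-\theta)+o(1)}
\end{equation}
along a sequence $\delta\to0$, and the upper bound in \eqref{eq:nu} is attained. See \cite[\S1]{BRRS}.

\subsection{Frequency decomposition}
Let $p\le q$. By translation invariance we may take $f$ supported in the unit ball. Write $f=\sum f_\la$, where $f_\la$ is the Euclidean Littlewood--Paley piece at dyadic frequency $\la$, multiplied by a fixed spatial cutoff. Call $(\frac1p,\frac1q)$ \emph{good} if $\|M_Ef_\la\|_q\lp\|f\|_p$. Polynomial bounds in $\la$ are trivial, so by splitting into $O(\log\la)$ level sets it suffices to prove the bound $|F|^{1/p}$ for $|f|\le1_F$.

The good points form a convex set containing the origin. In \S\ref{sec:decay} we find a point at which the bound is $O(\la^{-c})$. By interpolation, all good points then lie in $\overline{\cT_E}$, and interior good points lie in $\cT_E$.

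We have $\mu_t=ct^{2-2n}\delta_0(|z|^2-t^2,u)$. Decompose the Fourier transform of $\delta_0$ into smooth bumps $m(\omega_1,\omega_2)$ adapted to the regions
\[
|\omega|\approx\la,\qquad|\omega_1|\approx\la\sigma,\qquad\la^{-1/3}\le\sigma\le1\text{ dyadic}.
\]
For the smallest $\sigma$ we only require $|\omega_1|\lc\la\sigma$. For $t\in[\frac12,3]$ let $T_t$ be convolution with $\check m(|z|^2-t^2,u)$, and put
\[
\delta=(\la\sigma)^{-1}\le\la^{-2/3}.
\]
Locally, and near the sphere, the gradient of the phase of $T_t$ in the input variable has size $|\omega|$. Hence only $O(\log\la)$ of these operators, all with $|\omega|\approx\la$, contribute to $f_\la*\mu_t$.

The operator $\delta\partial_tT_t$ has the same form as $T_t$. By the fundamental theorem of calculus, a point is therefore good if
\[
\sum_{t\in\cZ}\|T_tf\|_q^q\lp\|f\|_p^q
\]
for all $\sigma$ and all $\cZ\subset[\frac34,\frac52]$ with $\#(\cZ\cap I)\lc N(|I|,\delta)$ for $\delta\le|I|\le1$. Below, $\cZ$ denotes such a set.

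If $n=1$ we rescale the center so that $z^\intercal Jz'=-2\operatorname{Im}(\bar zz')$.

\section{Basic estimates}\label{sec:basic}

Clearly
\begin{equation}\label{eq:triv}
\|T_t\|_{1\to1}\lc1,\qquad\|T_t\|_{1\to\infty}\lc\la^2\sigma.
\end{equation}
The first bound in the next lemma is essentially in \cite{MS}.

\begin{lem}\label{lem:L2}
The operator $T_t$ is normal and $\|T_t\|_{2\to2}^2\lc\la^{1-2n}\sigma^{-1}$. There is a self-adjoint operator $H$ such that, for small $\sigma$,
\[
\|T_tf\|_2^2\lc_N\la^{1-2n}\sigma^{-1}\big\|(1+\sigma^{-2}|H-t^2|)^{-N}f\big\|_2^2.
\]
\end{lem}

\begin{proof}
After a rotation, $J$ consists of $2\times2$ blocks of norms $j_1,\dots,j_n$. Fix the central frequency $\omega_2$ and put $c_i=j_i|\omega_2|/2$. Twisted convolutions with kernels that are radial in each block are simultaneously diagonalized by Laguerre expansions. The eigenvalue with index $l\in\mathbb N_0^n$ is the integral of the kernel against $\prod_ie^{-c_i|z_i|^2}L_{l_i}(2c_i|z_i|^2)$, see \cite{Th}. Since
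\[
\int_0^\infty e^{(i\omega_1-c)v}L_l(2cv)\,dv=(-1)^l\frac{(c+i\omega_1)^l}{(c-i\omega_1)^{l+1}},
\]
the eigenvalues of $T_t$ are, up to a constant and a sign,
\[
\int e^{i\phi(\omega_1)}m(\omega)\prod_i(c_i^2+\omega_1^2)^{-1/2}d\omega_1,\qquad\phi'=\mathfrak h-t^2,\quad\mathfrak h=\sum_i\frac{(2l_i+1)c_i}{c_i^2+\omega_1^2}.
\]
The amplitude has variation $O(\la^{-n})$. On each half line $\mathfrak h$ is monotone, and $|\mathfrak h'|\approx\mathfrak h|\omega_1|\la^{-2}$ on the support. Thus $|\phi''|\approx\sigma/\la$ where $\frac18\le\mathfrak h\le10$, and $|\phi'|\gtrsim1$ elsewhere. Van der Corput's lemma gives the bound $\la^{-n}(\la/\sigma)^{1/2}$. For the smallest $\sigma$ this is the trivial bound.

Let $H$ have the eigenvalues $\mathfrak h(0)$, and let $d=|\mathfrak h(0)-t^2|$. For small $\sigma$ we have $c_i\approx\la$, so the derivative of order $a\ge0$ of $\mathfrak h-\mathfrak h(0)$ is $O(\mathfrak h(0)\sigma^2\delta^a)$. If $d\gg\sigma^2$, integration by parts gives the bound $\la^{-n}d^{-1}(\la\sigma d)^{-N}$. This suffices because $\la\sigma^3\ge1$.
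\end{proof}

In polar coordinates the convolution kernel of $T_tT_{t'}^*$ at $(z,u)$ is
\begin{equation}\label{eq:ker}
\begin{gathered}
\frac12\iint\check m(v,y)\varrho^{2n-2}\,\overline{\cI}\,dv\,dy,\\
\cI=\int_{S^{2n-1}}\check m(X-2\varrho\vartheta\cdot z,\,Y-\varrho\vartheta\cdot Jz)\,d\vartheta,
\end{gathered}
\end{equation}
where $\varrho=(t^2+v)^{1/2}$, $X=v+t^2-t'^2+|z|^2$ and $Y=y-u$. If $n=1$ then
\begin{equation}\label{eq:ker1}
\cI=\int_0^{2\pi}\check m(X-2\varrho|z|\cos\vartheta,\,Y-2\varrho|z|\sin\vartheta)\,d\vartheta.
\end{equation}

\begin{lem}\label{lem:disp}
Fix $\eps>0$ and let $\tau=|t-t'|\ge\la^\eps\delta$. Then $\|T_tT_{t'}^*\|_{1\to\infty}\lc\la^2(\la\tau)^{-n}$. If $n=1$, then also $\|T_tT_{t'}^*\|_{1\to\infty}\lp(\delta\tau)^{-1}+\la\tau^{-1/2}$.
\end{lem}

\begin{proof}
It suffices to bound $\cI$ for $|v|\lp\delta$. Then $\cI$ is negligible unless $\tau\lc|z|\lc1$.

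For the first bound we may replace $m$ by a bump adapted to $|\omega|\approx\la$, since $\|\check m\|_1\lc1$. Then
\[
\cI=c\int m(\omega)e^{i(X\omega_1+Y\omega_2)}\widehat\mu\big(\varrho(2\omega_1z+\omega_2Jz)\big)\,d\omega,
\]
and $|2\omega_1z+\omega_2Jz|^2=4\omega_1^2|z|^2+\omega_2^2|Jz|^2$. The Bessel asymptotics give a factor $(\la|z|)^{1/2-n}$. Stationary phase along the level ellipses of this quadratic form gives another factor $(\la|z|)^{-1/2}$.

By \eqref{eq:ker1}, for $n=1$ we have $|\cI|\lp\la^2\sigma\Omega$, where $\Omega$ is the angular measure of the part of a circle of radius $\approx|z|$ in a rectangle about $(X,Y)$ with sides $\lp\delta$ and $\lp\la^{-1}$. If $|z|^2\le\tau/2$ then $|X|\gtrsim\tau$, and $\Omega\lp(\la\tau)^{-1}$. Otherwise $\Omega\lp\delta/|z|\lc\delta\tau^{-1/2}$.
\end{proof}

\subsection{The diagonal}\label{sec:decay}
By \eqref{eq:triv} and Lemma \ref{lem:L2},
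\[
\Big(\sum_{t\in\cZ}\|T_tf\|_p^p\Big)^{1/p}\lp\delta^{\frac{2n-1}{p'}-\frac\beta p}\|f\|_p,\qquad1\le p\le2.
\]
So $Q_2=(\frac{2n-1}{2n-1+\beta},\frac{2n-1}{2n-1+\beta})$ is good, and there is power decay at $(\frac12,\frac12)$ unless $n=\beta=1$.

For $n=\beta=1$, and only then, we use \cite[Proposition 3.1]{LSWW}. It states that if $|f|\le1_F$, $|F|\le1$, and $\mathcal F$ is a dyadic piece of $f*\mu_t(z,u)$ with frequency $\approx\la$ in $(u,t^2)$, then $\int|\mathcal F|^4\lc\la^{-1-c}|F|$ on compact sets. Bernstein's inequality in $t^2$ gives power decay at $(\frac14,\frac14)$.

\section{Estimates for $p\le2$}\label{sec:small}

We shall use the following $TT^*$ argument twice. Split the operator matrix $(T_tT_{t'}^*)_{t,t'\in\cZ}$ into the \emph{near part} $|t-t'|\le\la^\eps\delta$ and the dyadic parts $|t-t'|\approx\tau$. Suppose the entries of a dyadic part have $L^1\to L^\infty$ norm at most $a_\tau$. By Lemma \ref{lem:L2}, Schur's test and interpolation, this part contributes at most
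\begin{equation}\label{eq:TT}
a_\tau^{q/2-1}\la^{1-2n}\sigma^{-1}N(\tau,\delta)
\end{equation}
to the best constant in $\sum_\cZ\|T_tf\|_q^q\le C\|f\|_2^q$, up to logarithms.

\subsection{The case $n\ge2$}
With $\alpha=n(q/p'-1)$, condition \eqref{eq:c2} reads
\begin{equation}\label{eq:c2b}
2q/p\le2n+1+\alpha-\nu(\alpha).
\end{equation}
For $\alpha\ge0$ let $Q(\alpha)$ be the point with this value of $\alpha$ at which equality holds. The part of the region in Theorem \ref{thm:high} with $q\le p'$ is the triangle with vertices $(\frac12,\frac12)$, $Q_2$, $Q(0)$. The rest consists of segments from the diagonal to the points $Q(\alpha)$. For $\alpha\ge1$ these points lie between $Q(1)$ and the origin. It thus suffices to show that $Q(\alpha)$ is good for $0\le\alpha\le1$.

Put $q_0=2+2\alpha/n=2q-2q/p$. We have $N(\tau,\delta)\le N(\tau,\la^{-1})\lp\tau^\alpha\la^{\nu(\alpha)}$. Hence \eqref{eq:TT} and Lemma \ref{lem:disp} give
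\[
\sum_{t\in\cZ}\|T_tf\|_{q_0}^{q_0}\lp\sigma^{-1}\la^{q_0-2n-1+\nu(\alpha)-\alpha}\|f\|_2^{q_0}.
\]
For the near part we used the kernel bound $\la^2$ and $\nu(\alpha)\ge\alpha$. Interpolation with \eqref{eq:triv} multiplies the constant by $(\la^2\sigma)^{q-q_0}$. By equality in \eqref{eq:c2b} the result is
\[
\sum_{t\in\cZ}\|T_tf\|_q^q\lp\sigma^{q-q_0-1}\|f\|_p^q.
\]
Since $\nu(\alpha)\le1$, we have $q-q_0-1=\frac qp-2-\frac\alpha n\ge n-2+\frac\alpha2-\frac\alpha n\ge0$. So $Q(\alpha)$ is good.

\subsection{The case $n=1$}
Here no power of $\sigma$ can be spared, and we need one more estimate.

\begin{lem}\label{lem:weight}
Let $\varpi$ be a measure on $[\frac34,\frac52]$ with $\varpi(I)\lc\sigma^{-1}|I|^{1/2}$ for $|I|\ge\sigma^2$. Then
\[
\int\|T_tf\|_2^2\,d\varpi(t)\lp\|f\|_{3/2}^2.
\]
In particular $\|T_t\|_{2\to3}\lp1$.
\end{lem}

\begin{proof}
It suffices to prove the bound $|F|^{4/3}$ for $|f|\le1_F$. For any measure $\varpi$, Lemma \ref{lem:L2} gives
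\begin{equation}\label{eq:wL2}
\int\|T_tf\|_2^2\,d\varpi\lc\delta|F|\sup_{|I|=\sigma^2}\varpi(I).
\end{equation}
This settles the case $|F|\ge\delta^3$. The kernel of $\int T_t^*T_t\,d\varpi$ is $O(\la^2)$, which settles the case $|F|\le\la^{-3}$.

In the remaining case let $h=\la^{-2}|F|^{-2/3}\in[\sigma^2,1]$, and let $\phi_h$ be an even mollifier supported in $[-h/4,h/4]$. The density of $\phi_h*\varpi$ is $O(\sigma^{-1}h^{-1/2})$. By \eqref{eq:wL2} this measure contributes $O(\delta\sigma h^{-1/2}|F|)=O(|F|^{4/3})$. It remains to show that the kernel of $\int T_tT_t^*\,d(\varpi-\phi_h*\varpi)$ is $\lp\la^2h=|F|^{-2/3}$.

In \eqref{eq:ker} take $t=t'$, fix $z,u,y$ and a small $v$, and regard $\cI$ as a function of $t$. It depends on $t$ only through $\varrho$. With $h_0=(\la|z|)^{-1}$, there is a $t_0$ such that
\begin{align*}
|\cI|+h_0|\partial_t\cI|&\lc\la^2\sigma\int\big(1+\la\big|Y-2\varrho|z|\sin\vartheta\big|\big)^{-2}d\vartheta\\
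&\lc\la^2\sigma h_0\big(\min\{h_0,1\}+|t-t_0|\big)^{-1/2}.
\end{align*}
Use the bound for $\cI$ if $h_0\le h$, and the bound for $\partial_t\cI$ otherwise. In both cases
\[
|\cI-\phi_h*\cI|\lc\la^2\sigma h(h+|t-t_0|)^{-1/2}.
\]
The $\varpi$-integral of this is $O(\la^2h\log\la)$, as required. The last assertion follows by taking a point mass and using duality.
\end{proof}

\begin{prop}\label{prop:small}
Let $n=1$, $\frac32\le p\le2\le q\le3$ and $\alpha=\frac q2-1$. Then, uniformly in $E$,
\[
\sum_{t\in\cZ}\|T_tf\|_q^q\lp\delta^{q+2-3q/p}\,\mathfrak N\,\|f\|_p^q,\qquad\mathfrak N=\sup_{\delta\le\tau\le1}\tau^{-\alpha}N(\tau,\delta).
\]
\end{prop}

\begin{proof}
By interpolation it suffices to treat $p=2$ and $p=\frac32$.

Let $p=2$. Divide the range of $t$ into intervals $I$ of length $\sigma^2$. If $\sigma$ is small and $t\in I$, Lemma \ref{lem:L2} lets us replace $f$ by its spectral projection, for $H$, onto the $\la^\eps\sigma^2$-neighborhood of $\{t^2:t\in I\}$. These projections overlap $O(\la^\eps)$ times, so we may assume $\cZ\subset I$. Then $a_\tau\lp(\delta\tau)^{-1}$ by Lemma \ref{lem:disp}, and \eqref{eq:TT} is $\lp\delta^{1-\alpha}\mathfrak N$, as claimed. For the near part, Lemmas \ref{lem:L2} and \ref{lem:weight} give $\|T_t\|_{2\to q}^q\lp\delta^{3-q}\le\delta^{1-\alpha}\mathfrak N$.

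Let $p=\frac32$. Since $\alpha\le\frac12$, Lemma \ref{lem:weight} applies to the counting measure on $\cZ$ divided by $\sigma^{2\alpha}\mathfrak N$. Thus
\[
\sum\|T_tf\|_2^2\lp\sigma^{2\alpha}\mathfrak N\|f\|_{3/2}^2.
\]
Lemma \ref{lem:L2} gives $\sum\|T_tf\|_2^2\lc\delta\sigma^{2\alpha}\mathfrak N\|f\|_2^2$. Interpolating this with \eqref{eq:triv} we get
\[
\sum\|T_tf\|_3^3\lc(\delta\sigma)^{-1}\sigma^{2\alpha}\mathfrak N\|f\|_{3/2}^3.
\]
H\"older's inequality now gives the constant $(\delta\sigma)^{2-q}\sigma^{2\alpha}\mathfrak N=\delta^{2-q}\mathfrak N$.
\end{proof}

If $p\le2\le q$ satisfy \eqref{eq:c3}, then $p\ge\frac32$ and $q\le3$ by \eqref{eq:nu}. So the point is good by Proposition \ref{prop:small}. The pairs with $p\le q\le2$ satisfying \eqref{eq:c3} fill the triangle with the good vertices $(\frac12,\frac12)$, $P_2$, $P_3$. This proves the positive part of Theorem \ref{thm:circgen}. By \eqref{eq:nu}, it also shows that $P_1,\dots,P_5$ are good, except for $P_5$ when $\gamma>\frac12$.

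\section{Estimates at $P_5$}\label{sec:P5}

Let $n=1$, $\gamma>\frac12$ and $e_\gamma=\frac{7-2\gamma}4\in[\frac54,\frac32]$. The following estimate completes the proof of Theorem \ref{thm:circ} (i).

\begin{prop}\label{prop:P5}
If $|f|\le1_F$ with $F$ in the unit ball, then $\|M_Ef_\la\|_3^3\lp|F|^{e_\gamma}$.
\end{prop}

Since $|f_\la|\lc\la^3|F|$, we may assume $|F|\ge\la^{-6}$, so that negligible terms are harmless. Fix a small $\eps$ and put $K=\la^\eps$. In this section and the next, implicit constants and the word ``bounded'' may depend on $\eps$, but the exponents in $K^C$ are absolute. We shall prove the bound $K^C|F|^{e_\gamma}$.

Linearize the supremum by a measurable choice of a radius in $E$ for each center in a large ball. Let $\fm$ be the resulting image of Lebesgue measure in the space of circles.

\subsection{Charts}\label{sec:charts}
Write points as $(s,w)\in\R\times\mathbb C$, with $s$ central, and put $\zeta=s+i|w|^2$. This identifies $\bH^1$ with the hypersurface $\operatorname{Im}\zeta=|w|^2$ in $\mathbb C^2$. The circle with center $(s_0,c)$ and radius $t$ is cut out by the complex line
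\[
\zeta=2i\bar cw+s_0+i(t^2-|c|^2).
\]
So the circles are the \emph{chains} of complex hyperbolic geometry \cite{Go}. If $\Psi=0$ is this equation, the circular mean is $\pi^{-1}\int f\,\delta_0(\Psi)$. Composing $\Psi$ with a projective map gives an affine function divided by the denominator of the map. Hence projective automorphisms of the hypersurface preserve the means, up to one smooth factor depending on the point and one depending on the chain. The automorphism
\begin{equation}\label{eq:cayley}
(\zeta,w)\mapsto\frac i{\zeta+i-2w}\,(\zeta+i+2w,\ \zeta-i)
\end{equation}
takes the chain $w=0$ to the unit circle. Near this chain we work with
\[
\cX f(\text{chain})=\int f\,\delta_0(w-a-b\zeta)\,ds\,dw.
\]

Let $\Delta_{\rho,r,\kappa}(s,w_1,w_2)=(\rho s,\rho rw_1,\rho r\kappa w_2)$. After this substitution the chains still have the form $w=a+b\zeta$, provided we write $j=i\kappa$, $w=w_1+jw_2$, likewise for $a$ and $b$, and
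\[
\zeta=s+jk|w|^2,\qquad k=\rho r^2/\kappa.
\]
We define $\cX$ by the same formula. Direct substitution shows that the following maps are automorphisms:
\begin{gather*}
\mathsf T_a(\zeta,w)=(\zeta+2jk\bar aw+jk|a|^2,\ w+a),\qquad\mathsf R_\phi(\zeta,w)=(\zeta,e^{j\phi}w),\\
\mathsf S_b(\zeta,w)=\frac{(\zeta,\ w+b\zeta)}{1-2jk\bar bw-jk|b|^2\zeta}.
\end{gather*}
Put $g_\bb=\mathsf T_a\mathsf S_b\mathsf R_\phi$ for $\bb=(a,b,\phi)\in\R^5$. We label by $x=(a,b)\in\R^4$ the image of $w=0$ under $g_{(a,b,0)}$.

In real coordinates, and on bounded sets, all these objects depend smoothly on $k\in[0,1]$ and on small $\kappa^2=-j^2$. We shall always have $k\le1$ and $\kappa\le K^{-20}$. So they differ by $O(K^{-40})$ in $C^\infty$ from the \emph{model} $j^2=0$. In the model, $g_\bb$ becomes the map $g_\bb^0$ which fixes $s$ and acts by
\begin{equation}\label{eq:model}
\begin{aligned}
w_1&\mapsto w_1+a_1+b_1s,\\
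w_2&\mapsto w_2+a_2+b_2s+\phi w_1+k(3b_1w_1^2+3b_1^2sw_1+b_1^3s^2).
\end{aligned}
\end{equation}
These maps form a group on which $b_1$ is additive.

A \emph{chart} is a map $\Theta=g\Delta_{\rho,r,\kappa}$ from a bounded set into $\bH^1$. Here $g$ is a projective automorphism which, together with its inverse, is uniformly smooth on the relevant points and circles. We put
\[
L=\la\rho r\kappa,\qquad\cJ=\rho^3r^2\kappa,\qquad\fm_\Theta=\rho^3\,\Theta^*\fm.
\]
Pullbacks of functions always include the smooth factor mentioned above. Thus the mean of $f$ over the circle $\Theta x$ has modulus comparable to $\rho|\cX\Theta^*f(x)|$. Since $\Delta g_\bb\Delta^{-1}$ is of the form $g_{\bb'}$ with $|\bb'|\le|\bb|$, composing a chart with a map $g_\bb\Delta$ gives a chart.

The set $E$ enters only through the next lemma.

\begin{lem}\label{lem:mass}
In a bounded set of chains, every ball $U$ of radius $1/L$ satisfies $\fm_\Theta(U)\lc K^CL^{-3}\cJ^{e_\gamma}$.
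\end{lem}

\begin{proof}
The radii of the circles in $\Theta U$ lie in an interval $I$ of length $\tau\lc r/L=(\la\rho\kappa)^{-1}$. Let $\varphi\ge0$ be such that $\Theta^*\varphi$ is a bump adapted to a tube of length $1$ and radius $O(1/L)$ around the chains of $U$. Its means over the circles in $\Theta U$ are $\gtrsim\rho$. Moreover $\|\varphi\|_2^2\approx\cJ L^{-2}=\rho\kappa^{-1}\la^{-2}$, and the frequencies of $\varphi$ beyond $K\la$ are negligible.

Apply Proposition \ref{prop:small} to $E\cap I$, with $p=2$ and $q=3$, at all frequencies up to $K\la$. By \eqref{eq:N},
\[
\fm_\Theta(U)\lc\|M_{E\cap I}\varphi\|_3^3\lc K^C(\rho\kappa)^{\frac12-\gamma}\|\varphi\|_2^3\approx K^CL^{-3}\rho^3r^3(\rho\kappa)^{2-\gamma}.
\]
Finally $\rho^3r^3(\rho\kappa)^{2-\gamma}=k^{(2\gamma-1)/4}\cJ^{e_\gamma}\le\cJ^{e_\gamma}$.
\end{proof}

Let $\xi=(\xi_0,\xi_1,\xi_2)$ be dual to $y=(s,w_1,w_2)$. An \emph{$L$-cutoff} is an operator $\chi\,\mathfrak a(y,D/L)\chi$, with $\chi$ and $\mathfrak a$ in bounded subsets of $C_c^\infty(\R^3)$ and $C_c^\infty(\R^3\times\{\xi_2\ne0\})$. We shall always have $L\ge K^{97}$. Such operators are bounded on $L^2$ and $L^\infty$. Up to negligible errors, the class is stable under adjoints, products, and conjugation by diffeomorphisms close to a map \eqref{eq:model}; see \cite{Zw}. A function $f$ in a chart is \emph{admissible} if $\|f\|_\infty\lc1$ and $f$ is reproduced by an $L$-cutoff, up to a negligible error.

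If $L<K^{100}$ and $f$ is admissible, Bernstein's inequality and Lemma \ref{lem:mass} give
\begin{equation}\label{eq:stop}
\int|\cX f|^3d\fm_\Theta\lc K^C\cJ^{e_\gamma}\|f\|_2^3.
\end{equation}
All such integrals are taken over bounded sets of chains.

To obtain the first charts, cover the support of $\fm$ by $K^C$ balls of radius $K^{-40}$. Split $f_\la$ into $O(1)$ pieces along the central circle of a ball, and move this circle to $w=0$ by a Heisenberg similarity and \eqref{eq:cayley}. Frequencies with $|\xi_0|>K^{-30}\la$ contribute negligibly. Split the rest into sectors of angle $K^{-20}$ in $(\xi_1,\xi_2)$, rotate each to the $\xi_2$-axis, and apply $\Delta_{1,K^{-10},K^{-20}}$ and a spatial cutoff. We are left with $K^C$ integrals $\int|\cX f_R|^3d\fm_R$, where $R$ is a chart with $k=1$, $f_R$ is admissible, and $\cJ_R\|f_R\|_2^2\lc|F|$.

\subsection{Descent to short arcs}
Let $A=A(\eps)$ be a large integer, chosen below, and let $K_0=K^{1/A}$. Fix $0\le\psi\in C_c^\infty(-1,1)$ whose integer translates sum to $1$.

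\begin{prop}\label{prop:broad}
Let $f_R$ be admissible in the chart $R$. Let $f_i=\psi(K_0s-l_i)f_R$, $1\le i\le A$, where the integers $l_i$ are $10$-separated. Then
\[
\int\min_i|\cX f_i|^3d\fm_R\lc K^C\big(\cJ_R\|f_R\|_2^2\big)^{e_\gamma}.
\]
\end{prop}

\begin{proof}[Proof that Proposition \ref{prop:broad} implies Proposition \ref{prop:P5}]
Fix a chain $x$. Consider the integers $l$ with $|\cX(\psi(K_0s-l)f_R)(x)|\ge K_0^{-2}|\cX f_R(x)|$. The other $l$ contribute $O(K_0^{-1}|\cX f_R(x)|)$ in total.

If there are at least $10A$ such $l$, then $|\cX f_R(x)|\le K_0^2\min_i|\cX f_i(x)|$ for one of $O(K)$ tuples $(l_i)$. Otherwise $|\cX f_R(x)|\lc\max_Q|\cX(\psi_Qf_R)(x)|$, where $(\psi_Q)$ is the product partition of unity into cubes of side $1/K_0$. Rescale each cube by a translation in $s$, a map $\mathsf T_a$ and $\Delta_{1/K_0,1,1}$. This gives charts $R'$ and admissible functions $f_{R'}$ with
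\[
\int|\cX f_R|^3d\fm_R\lc K^C\big(\cJ_R\|f_R\|_2^2\big)^{e_\gamma}+\sum_{R'}\int|\cX f_{R'}|^3d\fm_{R'}
\]
and $\sum_{R'}\cJ_{R'}\|f_{R'}\|_2^2\lc\cJ_R\|f_R\|_2^2$. After boundedly many steps $L<K^{100}$, and we use \eqref{eq:stop} and $\|f_{R'}\|_2\lc1$. Since $1\le e_\gamma\le\frac32$, summing proves the claim.
\end{proof}

In the model these rescalings are translations and isotropic dilations. So the sizes of the spatial supports, the frequency supports and the sets of chains do not grow in this descent. In particular they do not depend on $A$.

\subsection{Descent to thin plates}
We turn to Proposition \ref{prop:broad}. Let $I_i=\{s:|K_0s-l_i|\le3\}$. These intervals are $1/K_0$-separated. All functions derived from $f_i$ below are negligible where $|K_0s-l_i|\ge2$, in every chart.

Let $V$ be a chart with $L\ge K^{100}$. Put $\kappa'=K^{-2}$. Put $r'=1$ if $k\le K^{-2}$ (a \emph{flat step}) and $r'=1/K$ otherwise (a \emph{curved step}). In both cases $kr'^2\le\kappa'$. Let $\Delta'=\Delta_{1,r',\kappa'}$ and $L'=r'\kappa'L$. The \emph{children} of $V$ are the charts $Vg_\bb\Delta'$, where $\bb$ is bounded and
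\[
a_1,b_1\in r'\Z,\qquad\phi\in\kappa'\Z,\qquad a_2,b_2\in r'\kappa'\Z.
\]
A curved step does not change $k$, so all later steps are curved too. For admissible $f$ define $f^\bb$ by
\[
f^\bb\circ g_\bb^0\Delta'=\chi_1(s,w_1)\psi(w_2)\,\psi\big(\tfrac{D_0}{D_2}\big)\psi\big(\tfrac{D_1}{D_2}\big)\chi_2\big(\tfrac{D_2}{L'}\big)\big[f\circ g_\bb^0\Delta'\big].
\]
Here $\chi_1\in C_c^\infty(\R^2)$ and $\chi_2\in C_c^\infty(\R\setminus\{0\})$ equal $1$ on sufficiently large sets.

Assign each chain $x$ to the nearest grid point $(a_1,b_1)$. Changing $a_2,b_2,\phi$ composes $g_\bb^0\Delta'$ with the shears $w_2\mapsto w_2+n_0+n_1s+n_2w_1$, $n_i\in\Z$. Therefore
\begin{equation}\label{eq:split}
\cX f(x)=\sum_{a_2,b_2,\phi}\cX f^\bb(x).
\end{equation}
A term is negligible unless $x$ has bounded coordinates in the child. Indeed, if its $b_2$-coordinate is large we can integrate by parts in $s$. If only its $a_2$-coordinate is large, the chain misses the support. So for each of the $O(K^2)$ values of $\phi$ only $O(1)$ terms matter.

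\begin{lem}\label{lem:tri}
Let $\varphi_1,\varphi_2,\varphi_3$ be admissible in $V$ and supported over three different intervals $I_i$. Let $\bb_1,\bb_2,\bb_3$ have the same $(a_1,b_1)$, and let $|\phi_1-\phi_2|/\kappa'$ exceed a large constant. Then, over the chains assigned to $(a_1,b_1)$,
\[
\int\prod_{i=1}^3|\cX\varphi_i^{\bb_i}|\,d\fm_V\lc K^C\cJ_V^{e_\gamma}\prod_{i=1}^3\|\varphi_i\|_2.
\]
\end{lem}

\begin{proof}
We use the multilinear estimate of Bennett, Carbery and Tao \cite[Theorem 6.2]{BCT}, in the $k$-linear form of \cite[\S5]{BG}. Let $\Phi_1,\Phi_2,\Phi_3$ be smooth real phases on $\R^4\times\R^3$ whose mixed Hessians have rank $3$. Suppose the unit vectors $v_i\in\R^4$ spanning their kernels satisfy $|v_1\wedge v_2\wedge v_3|\gtrsim1$. Then, for amplitudes $\chi_i$ of small support,
\begin{equation}\label{eq:BCT}
\int\prod_{i=1}^3\Big|\int e^{iL\Phi_i(x,z)}\chi_i(x,z)G_i(z)\,dz\Big|\,dx\lc_{\eps'}L^{-4+\eps'}\prod_i\|G_i\|_2,
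\end{equation}
uniformly over families that satisfy these hypotheses uniformly.

If only $|v_1\wedge v_2\wedge v_3|\gtrsim K^{-3}$, then \eqref{eq:BCT} holds with an extra factor $K^C$. To see this, split into $K^C$ small pieces and discard the terms of $\Phi_i$ that depend on $x$ or $z$ alone. Make linear changes of norm $O(K^3)$ so that the bilinear part of $\Phi_i$ is $\langle\pi_ix,z\rangle$, where $\pi_i$ deletes the $i$th coordinate. After scaling both variables by $K^{-10}$, the remainder is $O(K^{-1})$ in $C^\infty$.

Applying $g_{(a_1,b_1,0)}$, we may assume that the chains have $|b_1|\lc r'$. Write them as $w=\Gamma(x,s)$. Fourier inversion in $w$ puts $\cX\varphi_i^{\bb_i}$ in the above form, with $z=(s,\xi_1,\xi_2)$, $\Phi_i=(\xi_1,\xi_2)\cdot\Gamma$ and $\|G_i\|_2\lc L\|\varphi_i\|_2$. In the model, $\Gamma=(a_1+b_1s,\ a_2+b_2s+kb_1^3s^2)$, and the kernel is spanned by the vector with
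\[
(\dot a_1,\dot b_1,\dot a_2,\dot b_2-3kb_1^2\dot a_1)=(-s,1,-s\tilde\phi,\tilde\phi),\qquad\tilde\phi=-\xi_1/\xi_2-3kb_1^2s.
\]
For the $i$th factor, $\tilde\phi=\phi_i+O(\kappa')$. Two $3\times3$ minors show that the wedge product has size
\[
\gtrsim|s_1-s_3|\,|s_2-s_3|\,|\tilde\phi_1-\tilde\phi_2|\gtrsim K^{-3}.
\]
This bound survives the $O(K^{-40})$ perturbation.

Hence the product has $L^1(dx)$ norm at most $K^CL^{-1}\prod\|\varphi_i\|_2$. The same holds after applying powers of $L^{-1}\partial_x$. Sobolev embedding on cubes of side $1/L$ and Lemma \ref{lem:mass} finish the proof.
\end{proof}

Start from $R$ and take children until $L<K^{100}$. This gives a tree with at most $1/\eps$ generations. Put $f_{i,R}=f_i$, and for the child $B$ of $V$ with label $\bb$ let $f_{i,B}$ be the pullback of $f_{i,V}^\bb$. Let $\Theta_B$ be the chart $B$ relative to $R$. By induction,
\begin{equation}\label{eq:PB}
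f_{i,B}=P_B\Theta_B^*f_i\qquad\text{for an $L_B$-cutoff }P_B.
\end{equation}
Indeed, $(g_\bb^0\Delta')^{-1}g_\bb\Delta'$ is close to the identity. Also $\Delta'$ turns a symbol $\mathfrak a(y,\xi)$ at frequency $L$ into the symbol $\mathfrak a(\Delta'y,r'\kappa'\xi_0,\kappa'\xi_1,\xi_2)$ at frequency $L'$, which has bounded derivatives. In particular $f_{i,B}$ is admissible.

Let $A_0=2\lceil1/\eps\rceil+1$, and let $\eta_B$ be the $A_0$-th largest of the numbers $\|f_{i,B}\|_2$. We claim that
\begin{equation}\label{eq:tree}
\int\min_i|\cX f_i|^3d\fm_R\lc K^C\sum_B\cJ_B^{e_\gamma}\eta_B^3.
\end{equation}

Consider a node $V$ and a set $S$ of at least $2A_0+6$ indices. Let $S'=\{i\in S:\|f_{i,V}\|_2\le\eta_V\}$, so that $\#S'\ge\#S/2$. If $V$ has no children, apply \eqref{eq:stop} to one index in $S'$. Otherwise fix $x$ and put $Z=\min_{i\in S}|\cX f_{i,V}(x)|$. Call a term of \eqref{eq:split} for $f_{i,V}$ \emph{large} if its modulus is at least $K^{-3}Z$. The remaining terms sum to $O(Z/K)$.

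If two indices in $S'$ have large terms whose values of $\phi$ are separated as in Lemma \ref{lem:tri}, choose any large term for a third index. By the lemma, such $x$ contribute $O(K^C\cJ_V^{e_\gamma}\eta_V^3)$ to $\int Z^3d\fm_V$. If not, all large terms for $i\in S'$ belong to $O(1)$ children. Then there are one child $\bb$ and a set $S''\subset S'$ with $\#S''\ge c\#S$ such that $Z\lc\min_{i\in S''}|\cX f_{i,V}^\bb(x)|$. Here $c$ depends only on the sizes of the supports and of the sets of chains, and thus not on $A$. Choose $A\ge(2A_0+6)c^{-1/\eps}$ and iterate. This proves \eqref{eq:tree}.

The tree has at most $\la^C$ nodes, and $\frac54\le e_\gamma\le\frac32$. So after pigeonholing the generation, the size of $\eta_B$ and the $A_0$ indices, Proposition \ref{prop:broad} follows from the next bound.

\begin{prop}\label{prop:count}
Let $\cB$ be a set of $M$ nodes of one generation, with $\cJ_B=\cJ$, and put $\cN=\cJ_R\|f_R\|_2^2/\cJ$. Suppose $\|f_{i,B}\|_2\ge\eta\ge\la^{-C}$ for all $B\in\cB$ and $1\le i\le A_0$. Then
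\[
M\eta^3\lc K^C\min\{\cN^{3/2},\cN^{5/4}\}.
\]
\end{prop}

\section{Proof of Proposition \ref{prop:count}}\label{sec:count}

In the coordinates of $R$ we use the measure $(\cJ_R/\cJ)\,dy$, so that $\|f_i\|^2\le\cN$. Let $\varphi_B=\varphi_{i,B}$ be the adjoint of the operator in \eqref{eq:PB} applied to $\eta f_{i,B}/\|f_{i,B}\|_2$. Then
\begin{equation}\label{eq:test}
\operatorname{Re}\langle f_i,\varphi_B\rangle\gtrsim\eta^2,\qquad\|\varphi_B\|\lc\eta,\qquad\Theta_B^*\varphi_B\text{ is admissible}.
\end{equation}
Note also that $\eta\lc\min\{1,\cN^{1/2}\}$. We shall show that the $\varphi_B$ can be far from orthogonal only if $M$ is large.

\subsection{Strips}
We describe a plane $dw_2=p_0\,ds+p_1\,dw_1$ at $y$ by $(y,p_0,p_1)\in\R^5$. A frequency $\xi$ corresponds to $(p_0,p_1)=-(\xi_0,\xi_1)/\xi_2$. Let $\Lambda_0$ be the curve $\{(s,0,0,0,0)\}$. Its image under $g_\bb$ is the \emph{strip} $\Lambda_\bb$, and $u=b_1$ is the \emph{slope} of the strip. By \eqref{eq:model}, the strips of slope $u$ are the integral curves of a vector field $Y_u$, which in the model is
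\[
Y_u=\partial_s+u\partial_{w_1}+(p_0+up_1)\partial_{w_2}-ku^3\partial_{p_0}+3ku^2\partial_{p_1}.
\]
In general we normalize it by $Y_us=1$.

\begin{lem}\label{lem:jac}
Let $k\ge K^{-2}$. Fix $z_0\in\R^5$ and $u_3$, both bounded. Consider bounded parameters with $|\tau_1|,|\tau_2|,|u_1-u_2|,|u_2-u_3|\ge1/K$, and the map
\[
(\tau_1,u_1,\tau_2,u_2,\tau_3)\mapsto e^{\tau_3Y_{u_3}}e^{\tau_2Y_{u_2}}e^{\tau_1Y_{u_1}}z_0.
\]
The preimage of a ball of radius $h$ is covered by $O(K^C)$ balls of radius $h$.
\end{lem}

\begin{proof}
In the model, $[Y_u,Y_v]=k(v-u)^3\partial_{w_2}$. So $Y_u$ commutes with $Y_u'=\partial_uY_u$. The flows preserve volume. Transported to $e^{\tau_1Y_{u_1}}z_0$, the five partial derivatives are
\[
Y_{u_1},\quad\tau_1Y_{u_1}',\quad Y_{u_2},\quad\tau_2Y_{u_2}',\quad Y_{u_3}+k\tau_2(u_3-u_2)^3\partial_{w_2}.
\]
All $Y_u$ and $Y_u'$ lie in the hyperplane $dw_2=p_0\,ds+p_1\,dw_1$, where $Y_u$ is a moment curve. Hence the Jacobian has modulus
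\[
3k^3|\tau_1|\,\tau_2^2\,(u_1-u_2)^4\,|u_2-u_3|^3\gtrsim K^{-16}.
\]
This bound survives the $O(K^{-40})$ perturbation. On balls of radius $K^{-17}$ the map is therefore injective, and its inverse has Lipschitz constant $O(K^{16})$.
\end{proof}

Let $V$ be the ancestor of $B$ that lies $\ell\ge1$ generations above it. Suppose the step at $V$ is curved, and put $h=K^{-\ell}$. Relative to $V$, the chart $B$ is $g\Delta_{1,h,h^2}$, where $g$ is a product of boundedly many maps $g_\bb$. So $g$ is within $O(K^{-40})$ of a map \eqref{eq:model}.

Moreover $\Lambda_B:=g\Lambda_0$ is exactly a strip. Indeed, $g$ is the product of some $g_{(a,b,0)}$ and an automorphism preserving $w=0$. The latter is a rotation $\mathsf R_\phi$ composed with a map $(\zeta,w)\mapsto(c_1\zeta+c_2,w)/(c_3\zeta+c_4)$ with real $c_i$, and this map preserves $\Lambda_0$.

Call the grid cubes $T\subset\R^5$ of side $h$ \emph{cells}, and the grid intervals of length $h$ for the slope \emph{slots}. Using quadratic partitions of unity in $y$ and in $(p_0,p_1)$, define $\Pi_T$ as a spatial cutoff followed by a Fourier multiplier, so that $\sum_T\Pi_T^*\Pi_T=I$. In the coordinates of $V$ our measure is $h^{-4}dy$ times a smooth density, which we absorb into the functions. Since $L_V\ge K^{97}h^{-3}$, \eqref{eq:test} and integration by parts show that $\Pi_T\varphi_B$ is negligible unless $T$ lies over $I_i$ and within $O(h)$ of $\Lambda_B$. In the latter case we say that $T$ \emph{meets} $B$.

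\subsection{Almost orthogonality}
Discarding all but a fixed proportion of $\cB$, we may assume the following. In each generation, the integer grid coordinates of the labels $\bb$ of all ancestors, and of the nodes themselves, are congruent modulo a large constant. We record three facts.

\smallskip
(a) \emph{Let $V$ be the last common ancestor of $B\ne B'$. Then $\langle\varphi_B,\varphi_{B'}\rangle$ is negligible unless the corresponding children of $V$ have different $b_1$. In that case the step at $V$ is curved, and the slopes of $\Lambda_B$ and $\Lambda_{B'}$ differ by at least $1/K$.}

Indeed, if $B$ descends from the child $\bb$, then $\varphi_B$ is microlocalized to the image under $g_\bb^0\Delta'$ of a bounded subset of $\R^5$. By \eqref{eq:model} and the congruences, these images are $\gtrsim K^{-3}$ apart for different children with equal $b_1$. In a flat step the congruences force equal $b_1$. In a curved step the slope of $\Lambda_B$ is $b_1+O(1/K)$.

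\smallskip
(b) \emph{For any family of nodes below $V$ with slopes in one slot, $\|\sum\varphi_B\|^2\lc K^C\sum\|\varphi_B\|^2$.}

Indeed, if two of these nodes meet a common cell, their strips stay within $O(h)$ of each other, and so do their chains. If their last common ancestor lies $\ell'$ generations above them and their inner product is not negligible, then by (a) the chains are $\gtrsim K^{\ell'-1}h$ apart in the coordinates of $V$. So $\ell'=1$, and each node has only $O(K^C)$ siblings.

\smallskip
(c) \emph{If $B,B'$ lie below $V$ and their slopes $u,u'$ differ by at least $1/K$, then $|\langle\varphi_B,\varphi_{B'}\rangle|\lc K^6h^2$.}

Indeed, $\varphi_B$ is bounded and is supported within $O(h^3)$ of $g(\{w_2=0\})$. By \eqref{eq:model} this surface is the graph of
\[
k(u^3s^2-3u^2sw_1+3uw_1^2)+\text{affine}+O(K^{-40}).
\]
The difference of the two model Hessians has determinant $3k^2(u-u')^4$. So, up to sign, the difference of the two functions has Hessian $\gtrsim K^{-6}$. In polar coordinates about its minimum on a large disc one sees that it is $O(h^3)$ only on a set of area $O(K^6h^3)$. The supports thus intersect in volume $O(K^6h^6)$, and (c) follows.

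\smallskip
Call $B,B'$ \emph{$(i,\ell)$-neighbors at $T$} if they have the same ancestor $V$ at $\ell$ generations above, the step at $V$ is curved, their slopes differ by at least $1/K$, and the cell $T$ over $I_i$ meets both. Let $D\ge1$. We say that $B$ is \emph{$(i,\ell)$-rich} in a family $\cB'$ if both of the following hold.
\begin{enumerate}
\item For some $T$, the $(i,\ell)$-neighbors of $B$ at $T$ in $\cB'$ occupy more than $D$ slots.
\item In total, $B$ has more than $D\eta^2h^{-2}$ $(i,\ell)$-neighbors in $\cB'$.
\end{enumerate}

\begin{lem}\label{lem:poor}
Fix $i$. If no node of $\cB'\subset\cB$ is $(i,\ell)$-rich in $\cB'$ for any $\ell$, then $\eta^2\#\cB'\lc K^{C_0}D\cN$, with $C_0$ absolute.
\end{lem}

\begin{proof}
There are boundedly many $\ell$. So we may assume that, for each $\ell$, either all nodes fail (1) or all nodes fail (2). By \eqref{eq:test} and the Cauchy--Schwarz inequality it suffices to prove
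\[
\Big\|\sum_{B\in\cB'}\varphi_B\Big\|^2\lc K^CD\eta^2\#\cB'.
\]
The diagonal terms obey this bound. Group the other terms by their last common ancestor $V$, at $\ell$ generations above. If all nodes fail (2) for this $\ell$, use (a) and (c).

If all nodes fail (1), fix two children of $V$ with different $b_1$; there are $O(K^C)$ such pairs. Let $G_\iota$ and $G'_\iota$ be the sums of the $\varphi_B$ in the slot $\iota$ that descend from the first and second child. We must bound
\[
\sum_T\sum_{\iota,\iota'}\langle\Pi_TG_\iota,\Pi_TG'_{\iota'}\rangle.
\]
For each $T$, at most $D$ values of $\iota$ and $D$ values of $\iota'$ contribute. So the sum is at most $D\sum_\iota(\|G_\iota\|^2+\|G'_\iota\|^2)$, and (b) applies.
\end{proof}

\subsection{Counting paths}
Put $D=K^{-C_0-1}M\eta^2/\cN$. If $D<1$ then $M\eta^3\lc K^C\min\{\cN,\cN^{3/2}\}$, and we are done.

Let $D\ge1$. By Lemma \ref{lem:poor}, for each $i$ any subfamily has only $O(M/K)$ nodes that are not rich in it. Hence there are families $\cB=\cB_0\supset\cB_1\supset\dots\supset\cB_{A_0}$, each of size $\gtrsim M$, and numbers $\ell_i$, such that every node of $\cB_i$ is $(i,\ell_i)$-rich in $\cB_{i-1}$. By the choice of $A_0$ there are $i_0>i_1>i_2$ with the same $\ell_i=\ell$.

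Fix $B_0\in\cB_{i_0}$ and a cell $T_0$ over $I_{i_0}$ as in (1). We build paths in three steps.
\begin{itemize}
\item[--] Choose one neighbor $B_1\in\cB_{i_1}$ of $B_0$ at $T_0$ in each of at least $D$ slots.
\item[--] For each $B_1$ fix a cell $T_1$ over $I_{i_1}$ as in (1). Choose one neighbor $B_2\in\cB_{i_2}$ at $T_1$ in each of at least $D$ slots.
\item[--] For each $B_2$ let $B_3$ be any of its $(i_2,\ell)$-neighbors, at some cell $T_2$ over $I_{i_2}$.
\end{itemize}
This gives at least $D^3\max\{1,\eta^2h^{-2}\}$ triples $(B_1,B_2,B_3)$, all below the same $V$. Let $u_1,u_2,u_3$ be their slopes. A triple is determined by $B_3$ and the slots of $u_1$ and $u_2$.

Let $z_0$ be the center of $T_0$, and let $s_0,s_1,s_2$ be the $s$-coordinates of the centers of $T_0,T_1,T_2$. Then
\[
e^{-s_2Y_{u_3}}e^{(s_2-s_1)Y_{u_2}}e^{(s_1-s_0)Y_{u_1}}z_0
\]
is within $O(h)$ of the point of $\Lambda_{B_3}$ with $s=0$. The intervals $I_i$ are separated, so Lemma \ref{lem:jac} applies. Thus each $B_3$ occurs in $O(K^C)$ triples.

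There are $O(1/h)$ slots, so $D\lc1/h$. Altogether
\[
\max\{D^3,\ \eta^2D^5\}\lc K^CM.
\]
By the definition of $D$, this says that $M^2\eta^6\lc K^C\cN^3$ and $M^4\eta^{12}\lc K^C\cN^5$. \qed

\section{Necessary conditions}\label{sec:nec}

Assume that $M_E:L^p\to L^q$ is bounded. The conditions $p\le q$ and \eqref{eq:c1} are proved for all $E$ in \cite[\S6]{RSS}. In each example below, $I=[t_0,t_0+\tau]$, and $t$ runs through a $C\delta$-separated subset of $E\cap I$ with $\gtrsim N(\tau,\delta)$ elements. We test $M_E$ on $1_F$. The sets of centers belonging to different $t$ are disjoint.

\subsection{The condition \eqref{eq:c2}}
This is a variant of the example in \cite[\S6.3]{RSS}. Split $z=(z_1,z_2,z')$ orthogonally so that $J$ preserves the $(z_1,z_2)$-plane. Put $z^\circ=(t_0,0,0)$, $\varrho=(\delta/\tau)^{1/2}$ and
\[
F=\{(z,u):\ ||z|-t_0|\lc\delta,\ |z_2|\le c\varrho^2,\ |z'|\le c\varrho,\ |u|\lc\delta\}.
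\]
Then $|F|\lc\delta^2\varrho^{2n}$. Consider the centers $(x,u_0)$ with $|x_1|\lc\tau$ and
\[
||x-z^\circ|-t|\le c\delta,\quad|x_2|\le c\tau,\quad|x'|\le c\tau\varrho,\quad|u_0+x^\intercal Jz^\circ|\le\delta.
\]
They form a set of measure $\approx\tau^n\delta^{n+1}$.

The sphere consists of the points $(z,u_0+x^\intercal Jz)$ with $|z-x|=t$. Its part near $z^\circ$ with $|z_2|\le c\varrho^2$ and $|z'|\le c\varrho$ has measure $\approx\varrho^{2n}$. There $|z_1-t_0|\lc\varrho^2$, so both $x\cdot(z-z^\circ)$ and $x^\intercal J(z-z^\circ)$ are $O(\delta)$. Since
\[
|z|^2-t_0^2=t^2-|z^\circ-x|^2+2x\cdot(z-z^\circ),
\]
this part lies in $F$. Hence
\[
\varrho^{2n}\big(\tau^n\delta^{n+1}N(\tau,\delta)\big)^{1/q}\lc(\delta^2\varrho^{2n})^{1/p}.
\]
This gives \eqref{eq:c2} and excludes $p<q=\infty$. Theorem \ref{thm:high} is proved.

\subsection{The condition \eqref{eq:c3}}
Let $n=1$ and use the coordinates of \S\ref{sec:charts}. Put $\sigma=\tau^{1/2}$ and
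\[
F=\{|w_1|\lc\delta,\ |w_2|\lc\delta/\sigma,\ |s+2t_0w_2|\lc\delta\sigma\},\qquad|F|\approx\delta^3.
\]
The centers $(s_0,\varrho e^{i\phi})$ with $|s_0|\le\delta\sigma$, $|\varrho-t|\le\delta$, $|\phi|\le\sigma$ form a set of measure $\approx\tau\delta^2$. The corresponding circle is
\[
w=e^{i\phi}(\varrho-te^{i\vartheta}),\qquad s=s_0+2\varrho t\sin\vartheta.
\]
For $|\vartheta|\le\delta/\sigma$ we have $w_1=O(\delta)$ and $w_2=-t\sin\vartheta+O(\delta\sigma)$, so this arc lies in $F$. Thus
\[
\delta\tau^{-1/2}\big(\tau\delta^2N(\tau,\delta)\big)^{1/q}\lc\delta^{3/p}.
\]
This gives \eqref{eq:c3} and completes the proof of Theorem \ref{thm:circgen} (i).

\subsection{The range $p>2$ for $n=1$}
We claim that
\begin{equation}\label{eq:plate}
\rho\big(\tau\delta^2N(\tau,\delta)\big)^{1/q}\lc(\rho^2\tau\delta)^{1/p},\qquad\rho=\min\{1,(\delta/\tau^3)^{1/2}\}.
\end{equation}
We may assume that $\tau$ is small and, after a dilation, that $t_0=1$. Under \eqref{eq:cayley} the chain $w=a+b\zeta$ becomes the circle whose center and radius are, to first order in $(a,b)$,
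\[
s_0=2(a_1-b_2),\qquad c=a_1+b_2+i(b_1-a_2),\qquad t=1+b_1+a_2.
\]
For fixed $t$ consider the chains with $|a_1|\le\tau\rho$, $|a_2|\le\delta$ and $|b_2|\le\delta/\rho$. Since $\delta\le\tau\rho$, they have $|b_1|\lc\tau$. Their centers form a set of measure $\approx\tau\delta^2$. These sets are disjoint for different $t$, because $\partial a_2/\partial t\approx1$ when the center is fixed.

On the arc $|s|\le\rho$ of such a chain, $|w|\lc\tau\rho$ and
\[
|w_2|=\big|a_2+b_2s+b_1|w|^2\big|\lc\delta+\tau^3\rho^2\lc\delta.
\]
So all these arcs lie in one box of dimensions $\approx\rho\times\tau\rho\times\delta$. This proves \eqref{eq:plate}.

\begin{proof}[Proof of Theorem \ref{thm:circgen} (ii)]
Let $2<p\le q<\infty$ and $\alpha=q/p-1$. For $\tau\le\delta^{1/3}$, \eqref{eq:plate} reads
\[
\tau^{-\alpha}N(\tau,\delta)\lc\delta^{\alpha-1}.
\]
Taking $\tau=\delta$ shows $\alpha\le\frac12$. For $\tau\ge\delta^{1/3}$ the hypothesis gives $N(\tau,\delta)\lc\delta^{-\eps}(\tau/\delta)^{1/2}$, so the same bound holds up to $\delta^{-\eps}$. Hence $\nu(\alpha)+\alpha\le1$. This means that $(\frac12,\frac p{2q})$ satisfies \eqref{eq:c3}. The point $(\frac1p,\frac1q)$ lies between it and the origin.
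\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:circ} (ii)]
For $p\le2$ use Theorem \ref{thm:circgen} (i) and equality in \eqref{eq:nu}. For $p\ge2$ insert \eqref{eq:reg} into \eqref{eq:plate}.

If $\gamma\le\frac12$, then $\tau=\delta$ gives $\frac2p\le\frac3q$, which is the line $P_1P_5$. If $\gamma>\frac12$ and $\theta_*\ge\frac13$, then $\tau=\delta^{\theta_*}$ gives $\frac{1+\theta_*}p\le\frac{2+\theta_*-\beta}q$, which is the line $P_1P_4$. If $\gamma>\frac12$ and $\theta_*<\frac13$, then $\tau=\delta^{1/3}$ and $\tau=\delta^{\theta_*}$ give
\[
\frac4p\le\frac{7-2\gamma}q,\qquad\frac{2-2\theta_*}p\le\frac{1-3\theta_*}2+\frac{2+\theta_*-\beta}q.
\]
These are the lines $P_1P_5$ and $P_5P_4$.
\end{proof}

\end{document}
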